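\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}

\title{The sharp weighted L\'epingle inequality}
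\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, up to an absolute factor, the best constant in the weighted $L^{p}$ estimate for the $r$-variation of a martingale, as a function of $p$, $r$, and the $A_{p}$ characteristic.
We also prove the endpoint estimate with Taylor's function $x^{2}/\log\log x^{-1}$, and we show that, for $q>2$, the $q$-variation inequality holds in every Banach space with martingale cotype $q$.
\end{abstract}
\maketitle

\section{Introduction}
L\'epingle \cite{Lep76} proved that the $r$-variation of a martingale is bounded on $L^{p}$ for $r>2$ and $1<p<\infty$.
This fact is a basic tool in rough path theory and, since \cite{Bou89}, in ergodic theory and harmonic analysis.
For arbitrary filtrations and weights $w$, Zorin-Kranich \cite[Theorem 1.1]{ZK20} showed that
\begin{equation}
\label{eq:ZK}
\norm{V^{r}X}_{L^{p}(w)}
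\leq C_{p} \sqrt{\frac{r}{r-2}}\, Q_{p}(w)^{\max(1,1/(p-1))} \norm{X}_{L^{p}(w)}.
\end{equation}
Inserting the recent square function estimate of Chen, Jiao, Quan, and Wu \cite{CJQW26} into his proof lowers the exponent to $\max(1/2,1/(p-1))$.
It is observed in \cite{ZK20} that the constant grows at least like $\sqrt{\log(r/(r-2))}$ as $r\to2$.
The possibility is raised there that this is the true rate, and that an endpoint estimate holds with the function $x^{2}/\log\log x^{-1}$ from Taylor's theorem on Brownian motion \cite{Tay72}.

In this article, we confirm both suggestions and find the optimal dependence on $p$, $r$, and $Q_{p}(w)$ simultaneously.
The correct exponent of $Q_{p}(w)$ is $\max(1/r,1/(p-1))$.

We work in a Banach space with martingale cotype $q$.
There, the unweighted inequality for $r>q$ is due to Pisier and Xu \cite[Theorem 4.2]{PX88}, and a jump inequality at $r=q$ is proved in \cite[Theorem 1.3]{MSZ20}.
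We show that, for $q>2$, the variational inequality itself holds at $r=q$.
To our knowledge, this is new even without weights.

\subsection{Notation}
Let $(\Omega,(\calF_{n})_{n=0}^{\infty},\PP)$ be a filtered probability space.
We write $p'$ for the exponent dual to $p\in(1,\infty)$.
For a \emph{weight} $w:\Omega\to(0,\infty)$, we write $L^{p}(w):=L^{p}(\Omega,w\,\mathrm{d}\PP)$ and
\[
Q_{p}(w) := \sup_{\tau} \norm[\big]{ \E(w|\calF_{\tau})\, \E(w^{-1/(p-1)}|\calF_{\tau})^{p-1} }_{L^{\infty}},
\]
where $\tau$ ranges over all stopping times.
An integrable function $X$ with values in a real Banach space $\calX$ is identified with the martingale $X_{n}:=\E(X|\calF_{n})$.
The space $\calX$ has \emph{martingale cotype} $q\in[2,\infty)$ if $\sum_{n}\E\norm{X_{n}-X_{n-1}}^{q}\leq C\,\E\norm{X}^{q}$ for all such martingales.

Let
\[
\psi_{2}(x) := \frac{x^{2}}{\log\log(e^{e}+1/x)},
\qquad
\psi_{r}(x) := x^{r}
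\quad\text{and}\quad
L_{r} := \log\frac{er}{r-2}
\quad\text{for } r>2,
\]
with $\psi_{2}(0):=0$.
For every $r\geq2$, the function $\psi_{r}$ is continuous and increasing, and
\begin{equation}
\label{eq:psi}
\psi_{r}(x)\leq x^{r},
\qquad
\psi_{r}(tx)\leq t^{r}\psi_{r}(x) \quad (0\leq t\leq1).
\end{equation}
The pathwise $\psi$-variation is
\[
V^{\psi}X := \inf\Bigl\{ \lambda>0 \Bigm| \sup_{u_{0}<u_{1}<\dotsb} \sum_{j} \psi\bigl(\norm{X_{u_{j}}-X_{u_{j-1}}}/\lambda\bigr) \leq 1 \Bigr\}.
\]
For $r>2$, $V^{r}:=V^{\psi_{r}}$ is the usual $r$-variation.
A subscript, as in $V^{\psi}_{I}$, restricts the times $u_{j}$ to the set $I$.

\subsection{Main results}
\begin{theorem}
\label{thm:main}
Let $\calX$ be a Banach space with martingale cotype $q\in[2,\infty)$.
There is a constant $C=C(\calX,q)$ with the following property.
Let $1<p<\infty$, let $2<r<\infty$ with $r\geq q$, let $w$ be a weight on a filtered probability space $\Omega$, and let $X:\Omega\to\calX$ be integrable.
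Then
\begin{equation}
\label{eq:main}
\norm{V^{r}X}_{L^{p}(w)}
\leq C p' p^{1/r} \sqrt{\log\frac{er}{r-2}}\; Q_{p}(w)^{\max(1/r,1/(p-1))} \norm{X}_{L^{p}(w)}.
\end{equation}
If $q=2$, then also
\begin{equation}
\label{eq:taylor}
\norm{V^{\psi_{2}}X}_{L^{p}(w)}
\leq C p' p^{1/2}\, Q_{p}(w)^{\max(1/2,1/(p-1))} \norm{X}_{L^{p}(w)}.
\end{equation}
For $\calX=\R$, and for Hilbert spaces, $q=2$ and $C$ is an absolute constant.
\end{theorem}

These estimates are optimal for all values of the parameters.
\begin{theorem}
\label{thm:lower}
There is an absolute constant $c>0$ such that, for all $1<p<\infty$, $2<r<\infty$, and $Q\geq1$, some filtered probability space carries a weight $w$ with $Q_{p}(w)\leq Q$ and a non-zero integrable real function $X\in L^{p}(w)$ with
\[
\norm{V^{r}X}_{L^{p}(w)}
\geq c p' p^{1/r} \sqrt{\log\frac{er}{r-2}}\; Q^{\max(1/r,1/(p-1))} \norm{X}_{L^{p}(w)}.
\]
The estimate \eqref{eq:taylor} is optimal in the same sense.
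\end{theorem}

Since $\sum_{n}\norm{X_{n}-X_{n-1}}^{q}\leq(V^{q}X)^{q}$, the case $p=r=q$, $w\equiv1$ of Theorem~\ref{thm:main} gives the following characterization.
\begin{corollary}
Let $2<q<\infty$.
A Banach space $\calX$ has martingale cotype $q$ if and only if there is a $C$ with $\norm{V^{q}X}_{L^{q}}\leq C\norm{X}_{L^{q}}$ for all $\calX$-valued martingales.
\end{corollary}

\begin{remark}
In \eqref{eq:taylor}, one cannot replace $\psi_{2}$ by a function $\psi$ with $\psi(x)/\psi_{2}(x)\to\infty$ as $x\to0$, because Brownian motion has infinite $\psi$-variation for every such $\psi$ \cite{Tay72}.
The method of \cite{ZK20} reaches the functions $x^{2}/(\log x^{-1})^{1+\epsilon}$.
\end{remark}

\begin{remark}
Several steps of the proof follow known patterns.
Embedding a martingale into a continuous one is a classical way to study its variation \cite{Mon72,Lep76}.
In particular, almost sure finiteness of $V^{\psi_{2}}X$ for real $X$ follows in this way from Taylor's theorem, and the case $q=2$ of Proposition~\ref{prop:continuous} adapts Taylor's covering argument.
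The stopping times in Section~\ref{sec:stopping} are modeled on those of Lacey \cite{Lac17}; for $\ell^{r}$-sparse bounds in other settings, see \cite{Lor21,CJQW26}.
The main new argument is Proposition~\ref{prop:packing}, which handles $q>2$.
Readers interested only in scalar martingales can skip it, together with Lemma~\ref{lem:admissible}.
\end{remark}

\section{A time change and an unweighted variation bound}
In this section, we bound $V^{\psi_{q}}X$ in probability.
From now on, constants $C$ depend only on $\calX$ and $q$, and $s:=q'$.

By Pisier's renorming theorem \cite{Pis75}, see also \cite[Chapter 10]{Pis16}, a space with martingale cotype $q$ has an equivalent norm such that, for some $0<\delta\leq1$,
\begin{equation}
\label{eq:convex}
\norm{x}^{q}+\delta\norm{y}^{q} \leq \tfrac12\bigl(\norm{x+y}^{q}+\norm{x-y}^{q}\bigr),
\qquad x,y\in\calX.
\end{equation}
We use this norm.
In a Hilbert space, the original norm works with $q=2$ and $\delta=1$.

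We need two standard consequences of \eqref{eq:convex}.
Let $\Phi(x):=2^{q-1}\delta^{-1}\norm{x}^{q}$, let $Z$ be a bounded random vector, and let $Z_{0}=\E(Z|\calG)$.
Taking $x=(Z+Z_{0})/2$, $y=(Z-Z_{0})/2$ and using Jensen's inequality, we get
\begin{equation}
\label{eq:Phi}
\E(\norm{Z-Z_{0}}^{q}\,|\,\calG) \leq \E(\Phi(Z)-\Phi(Z_{0})\,|\,\calG).
\end{equation}
Next, let $\calY\subseteq\calX$ be a finite-dimensional subspace and $K:=2\delta^{-s/q}$.
By duality \cite[Lemma 5]{BCL94}, we have $\norm{\xi+\eta}^{s}+\norm{\xi-\eta}^{s}\leq2\norm{\xi}^{s}+K\norm{\eta}^{s}$ on $\calY^{*}$.
Bounding $\norm{\xi-\eta}^{s}$ from below by means of a subgradient at $\xi$, we see that $\Psi(\xi):=\norm{\xi}^{s}$ is differentiable and
\begin{equation}
\label{eq:smooth}
\Psi(\xi+\eta) \leq \Psi(\xi)+\Psi'(\xi)\eta+K\norm{\eta}^{s},
\qquad \xi,\eta\in\calY^{*}.
\end{equation}

\begin{definition}
A bounded continuous martingale $(Y_{t},\calG_{t})_{t\geq0}$ with values in a finite-dimensional subspace $\calY\subseteq\calX$ is \emph{normalized} if, for all bounded stopping times $\tau\leq\tau'$,
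\[
\E(\norm{Y_{\tau'}-Y_{\tau}}^{q}\,|\,\calG_{\tau}) \leq \E(\tau'-\tau\,|\,\calG_{\tau}).
\]
\end{definition}

\begin{lemma}
\label{lem:tail}
Let $Y$ be normalized, $\tau$ a bounded stopping time, $h>0$, and $n\geq1$ an integer.
Then
\[
\PP\Bigl( \sup_{\tau\leq t\leq\tau+h}\norm{Y_{t}-Y_{\tau}} > 8n^{1/s}h^{1/q} \Bigm| \calG_{\tau} \Bigr) \leq 4^{-n}.
\]
\end{lemma}
\begin{proof}
Let $\tau_{0}:=\tau$, and let $\tau_{j+1}$ be the first time $t\geq\tau_{j}$ at which either $\norm{Y_{t}-Y_{\tau_{j}}}=4(h/n)^{1/q}$ or $t=\tau_{j}+h/n$.
Call step $j$ short if $\tau_{j+1}<\tau_{j}+h/n$.
By Chebyshev's inequality, this has probability at most $4^{-q}\leq1/16$, conditionally on $\calG_{\tau_{j}}$.
Hence, given $\calG_{\tau}$, the probability that at least $n$ of the first $2n$ steps are short is at most $\binom{2n}{n}16^{-n}\leq4^{-n}$.
Outside this event, $\tau_{2n}\geq\tau+h$, and the supremum is at most $2n\cdot4(h/n)^{1/q}$.
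\end{proof}

We call a function $f:\calY^{*}\times(0,\infty)\to\R$ \emph{$\kappa$-admissible} if it is convex and differentiable and, for all $z$ in its domain and all $\eta\in\calY^{*}$,
\begin{equation}
\label{eq:admissible}
f\bigl(z+(\eta,K\norm{\eta}^{s})\bigr) \leq f(z)+f'(z)(\eta,0)+\kappa\norm{\eta}^{2}.
\end{equation}

\begin{lemma}
\label{lem:admissible}
The function $f_{1}(\xi,a):=\norm{\xi}^{s}-a$ is $0$-admissible, and the function $f_{2}(\xi,a):=(\norm{\xi}-a^{1/s})_{+}^{2}$ is $(4K^{1/s}+1)$-admissible.
\end{lemma}
\begin{proof}
The first claim is \eqref{eq:smooth}.
The function $f_{2}$ is convex because $\norm{\xi}-a^{1/s}$ is.
It is differentiable because the norm is differentiable away from $0$.
Let $u:=(\norm{\xi}-a^{1/s})_{+}$, and let $\ell$ be the derivative of the norm at $\xi$, with $\ell:=0$ if $\xi=0$.
Then $\abs{\ell(\eta)}\leq\norm{\eta}$ and $f_{2}'(\xi,a)(\eta,0)=2u\ell(\eta)$.

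If $u\leq K^{1/s}\norm{\eta}$, then the left-hand side of \eqref{eq:admissible} is at most
\[
(u+\norm{\eta})^{2} \leq u^{2}+2u\ell(\eta)+(4K^{1/s}+1)\norm{\eta}^{2}.
\]
If $u>K^{1/s}\norm{\eta}$, then $a+K\norm{\eta}^{s}<\norm{\xi}^{s}$.
Concavity of $t\mapsto t^{1/s}$ and \eqref{eq:smooth} give
\[
\norm{\xi+\eta} \leq \norm{\xi}+\ell(\eta)+\frac{K\norm{\eta}^{s}}{s\norm{\xi}^{s-1}},
\qquad
(a+K\norm{\eta}^{s})^{1/s} \geq a^{1/s}+\frac{K\norm{\eta}^{s}}{s\norm{\xi}^{s-1}}.
\]
So the left-hand side of \eqref{eq:admissible} is at most $(u+\ell(\eta))^{2}\leq u^{2}+2u\ell(\eta)+\norm{\eta}^{2}$.
\end{proof}

Let $\calD$ be the set of closed dyadic subintervals of $[0,1]$.
For $I\in\calD$, we denote the left and right halves by $I_{-},I_{+}$, and we write $\E_{I}:=\E(\,\cdot\,|\calG_{\min I})$ and $\Delta_{I}:=Y_{\max I}-Y_{\min I}$.
The next result fails for $q=2$, since for Brownian motion all scales contribute equally to the sum.

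\begin{proposition}
\label{prop:packing}
Let $q>2$ and $\Lambda:=32K$.
Every normalized martingale $Y$ satisfies
\[
\sum_{I\in\calD} \abs{I}\, \PP\bigl(\norm{\Delta_{I}}\geq\Lambda\abs{I}^{1/q}\bigr) \leq C.
\]
\end{proposition}
\begin{proof}
We test $Y$ against a $\calY^{*}$-valued random variable that is built from fine to coarse scales.
When a large increment $\Delta_{I}$ is selected, we discard what has been built inside $I$ and use a functional that norms $\Delta_{I}$ instead.

\emph{Step 1: Construction.}
Fix $n$.
All sums below are restricted to intervals of length at least $2^{-n}$, and the bounds will not depend on $n$.
We define $Z_{I}=(\xi_{I},c_{I})\in\calY^{*}\times[0,\infty)$ recursively, starting with $Z_{I}:=0$ for $\abs{I}<2^{-n}$.
For $\abs{I}\geq2^{-n}$, let $Z_{I}'=(\xi_{I}',c_{I}'):=Z_{I_{-}}+Z_{I_{+}}$.
Choose $\eta_{I}\in\calY^{*}$, as a Borel function of $\Delta_{I}$, with $\norm{\eta_{I}}=\abs{I}^{1/s}$ and $\langle\Delta_{I},\eta_{I}\rangle=\abs{I}^{1/s}\norm{\Delta_{I}}$.
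Set
\begin{gather*}
G_{I} := \bigl\{ \norm{\Delta_{I}}\geq\Lambda\abs{I}^{1/q},\ \norm{\xi_{I}'}\leq\tfrac12\abs{I}^{1/s},\ c_{I}'\leq\abs{I} \bigr\},\\
Z_{I} := (1-\one_{G_{I}})Z_{I}' + \one_{G_{I}}(\eta_{I},K\abs{I}) + \E_{I}\bigl[\one_{G_{I}}\bigl(Z_{I}'-(\eta_{I},0)\bigr)\bigr].
\end{gather*}
In coordinates, this reads
\begin{equation}
\label{eq:coordinates}
\begin{aligned}
\xi_{I} &= \xi_{I}'+(1-\E_{I})[\one_{G_{I}}(\eta_{I}-\xi_{I}')],\\
c_{I} &= c_{I}'-(1-\E_{I})[\one_{G_{I}}c_{I}']+K\abs{I}\one_{G_{I}}.
\end{aligned}
\end{equation}
By induction, $Z_{I}$ is bounded and $\calG_{\max I}$-measurable, $c_{I}\geq0$, and
\[
\E_{I}\xi_{I}=0,
\qquad
m_{I}:=\E_{I}c_{I}=K\sum_{J\subseteq I}\abs{J}\,\E_{I}\one_{G_{J}}.
\]

\emph{Step 2: A convexity estimate.}
Let $f$ be $\kappa$-admissible, and let $z$ be $\calG_{\min I}$-measurable with values in a compact subset of $\calY^{*}\times(0,\infty)$.
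We claim that
\begin{equation}
\label{eq:claim}
\E_{I}f(z+Z_{I}) \leq f(z)+\kappa\sum_{J\subseteq I}\abs{J}^{2/s}\,\E_{I}\one_{G_{J}}.
\end{equation}
This is trivial for $\abs{I}<2^{-n}$.
For the inductive step, let $y:=z+\E_{I}[\one_{G_{I}}(Z_{I}'-(\eta_{I},0))]$.
The second coordinate of $y$ is at least that of $z$.
We can therefore apply \eqref{eq:claim} on $I_{+}$ at the point $y+Z_{I_{-}}$, and then on $I_{-}$ at the point $y$.
This gives
\[
\E_{I}f(y+Z_{I}') \leq f(y)+\kappa\sum_{J\subsetneq I}\abs{J}^{2/s}\,\E_{I}\one_{G_{J}}.
\]
We have $z+Z_{I}=y+Z_{I}'$ outside $G_{I}$, and $z+Z_{I}=y+(\eta_{I},K\norm{\eta_{I}}^{s})$ on $G_{I}$.
By \eqref{eq:admissible} and the inequality $f(y+Z_{I}')\geq f(y)+f'(y)Z_{I}'$, it follows that
\[
f(z+Z_{I})-f(y+Z_{I}') \leq \one_{G_{I}}\Bigl( f'(y)\bigl((\eta_{I},0)-Z_{I}'\bigr)+\kappa\abs{I}^{2/s} \Bigr).
\]
Applying $\E_{I}$ to the right-hand side yields $f'(y)(z-y)+\kappa\abs{I}^{2/s}\E_{I}\one_{G_{I}}$.
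Since $f(y)+f'(y)(z-y)\leq f(z)$, this proves \eqref{eq:claim}.

Taking $z=(0,a)$ with $a\to0$ and using Lemma~\ref{lem:admissible}, we obtain
\begin{equation}
\label{eq:xi}
\E_{I}\norm{\xi_{I}}^{s}\leq m_{I},
\qquad
\E\bigl(\norm{\xi_{I}}-c_{I}^{1/s}\bigr)_{+}^{2} \leq C\sum_{J\subseteq I}\abs{J}^{2/s}\,\PP(G_{J}).
\end{equation}

\emph{Step 3: The selected intervals.}
Since $\E_{I_{+}}\xi_{I_{+}}=0$ and $\E_{I_{+}}\Delta_{I_{+}}=\E_{I}\Delta_{I}=0$, we get from \eqref{eq:coordinates} that
\[
\E_{I}\langle\Delta_{I},\xi_{I}\rangle
= \E_{I}\langle\Delta_{I_{-}},\xi_{I_{-}}\rangle+\E_{I}\langle\Delta_{I_{+}},\xi_{I_{+}}\rangle
+\E_{I}\bigl[\one_{G_{I}}\langle\Delta_{I},\eta_{I}-\xi_{I}'\rangle\bigr].
\]
On $G_{I}$, we have $\langle\Delta_{I},\eta_{I}-\xi_{I}'\rangle\geq\Lambda\abs{I}/2=16K\abs{I}$.
By induction, H\"older's inequality, and \eqref{eq:xi},
\[
16m_{I} \leq \E_{I}\langle\Delta_{I},\xi_{I}\rangle \leq \abs{I}^{1/q}m_{I}^{1/s}.
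\]
Therefore,
\begin{equation}
\label{eq:selected}
m_{I}\leq\abs{I}/256,
\qquad
K\sum_{I}\abs{I}\,\PP(G_{I})=\E m_{[0,1]}\leq1.
\end{equation}

\emph{Step 4: Concentration.}
Because $q>2$, we have $2/s>1$, so that $\sum_{I\supseteq J}\abs{I}^{1-2/s}\leq C\abs{J}^{1-2/s}$.
Hence \eqref{eq:xi} and \eqref{eq:selected} imply
\begin{equation}
\label{eq:xi-conc}
\sum_{I}\abs{I}^{1-2/s}\,\E\bigl(\norm{\xi_{I}}-c_{I}^{1/s}\bigr)_{+}^{2}\leq C.
\end{equation}
We will also show that
\begin{equation}
\label{eq:c-conc}
\sum_{I} v_{I}/\abs{I}\leq C,
\qquad\text{where } v_{I}:=\E(c_{I}-m_{I})^{2}.
\end{equation}
Let $d_{I}:=(1-\E_{I})m_{I_{+}}$ and $\gamma_{I}:=K\abs{I}\E_{I}\one_{G_{I}}$.
Since $m_{I_{-}}+\E_{I}m_{I_{+}}=m_{I}-\gamma_{I}$ and $m_{I}\leq\abs{I}$, we have
\[
\E_{I}\Bigl[\frac{m_{I_{-}}^{2}}{\abs{I_{-}}}+\frac{m_{I_{+}}^{2}}{\abs{I_{+}}}\Bigr]
\geq \frac{(m_{I}-\gamma_{I})^{2}+2\E_{I}d_{I}^{2}}{\abs{I}}
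\geq \frac{m_{I}^{2}}{\abs{I}}-2\gamma_{I}+\frac{2\E_{I}d_{I}^{2}}{\abs{I}}.
\]
We take expectations and sum over $I$.
The terms involving $m$ telescope, leaving $\sum_{I}\E d_{I}^{2}/\abs{I}\leq\sum_{I}\E\gamma_{I}\leq1$.
Next, by \eqref{eq:coordinates},
\[
c_{I}-m_{I} = (c_{I_{-}}-m_{I_{-}})+(c_{I_{+}}-m_{I_{+}})+d_{I}+(1-\E_{I})[\one_{G_{I}}(K\abs{I}-c_{I}')].
\]
The first two summands are orthogonal, and $0\leq K\abs{I}-c_{I}'\leq K\abs{I}$ on $G_{I}$.
Using $(a+b)^{2}\leq\frac32a^{2}+3b^{2}$, we get
\[
v_{I} \leq \tfrac32(v_{I_{-}}+v_{I_{+}})+6\E d_{I}^{2}+6K^{2}\abs{I}^{2}\PP(G_{I}).
\]
Thus $\sum_{I}v_{I}/\abs{I}\leq\frac34\sum_{I}v_{I}/\abs{I}+6+6K$.
The sum is finite, so \eqref{eq:c-conc} follows.

\emph{Step 5: Conclusion.}
Let $B_{J}$ be the event that $c_{J}>\abs{J}/64$ or $\norm{\xi_{J}}>\abs{J}^{1/s}/4$.
By \eqref{eq:selected} and $s<2$, on $B_{J}$ we have $c_{J}-m_{J}>\abs{J}/128$ or $\norm{\xi_{J}}-c_{J}^{1/s}>\abs{J}^{1/s}/8$.
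Chebyshev's inequality, \eqref{eq:xi-conc}, and \eqref{eq:c-conc} now give $\sum_{J}\abs{J}\PP(B_{J})\leq C$.
Since
\[
\bigl\{\norm{\Delta_{I}}\geq\Lambda\abs{I}^{1/q}\bigr\} \subseteq G_{I}\cup B_{I_{-}}\cup B_{I_{+}},
\]
the proposition follows from \eqref{eq:selected} upon letting $n\to\infty$.
\end{proof}

\begin{proposition}
\label{prop:continuous}
Let $q\geq2$.
Every normalized martingale $Y$ satisfies $\E(V^{\psi_{q}}_{[0,1]}Y)^{q}\leq C$.
\end{proposition}
\begin{proof}
Let $D_{I}:=\sup_{t\in I}\norm{Y_{t}-Y_{\min I}}$.
We first find events $H_{I}$ such that
\begin{equation}
\label{eq:H}
\psi_{q}(D_{I})\leq C\abs{I} \text{ outside } H_{I},
\qquad
\sum_{I\in\calD}\E(D_{I}^{q}\one_{H_{I}})\leq C.
\end{equation}

Suppose that $q=2$.
For $\abs{I}=2^{-k}$, let $n_{k}:=\lceil\log_{2}(k+2)\rceil$ and $H_{I}:=\{D_{I}^{2}>64n_{k}\abs{I}\}$.
The first property in \eqref{eq:H} holds because $n_{k}\leq C\log\log(e^{e}+(64n_{k}2^{-k})^{-1/2})$.
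By Lemma~\ref{lem:tail},
\[
\E(D_{I}^{2}\one_{H_{I}}) \leq 64\abs{I}\sum_{n\geq n_{k}}(n+1)4^{-n} \leq C2^{-k}n_{k}(k+2)^{-2},
\]
which gives the second property.

Suppose that $q>2$.
Let $H_{I}:=\{D_{I}\geq(\Lambda+8)\abs{I}^{1/q}\}$, so that the first property is clear.
Let $\tau$ be the first $t\in I$ with $\norm{Y_{t}-Y_{\min I}}=(\Lambda+8)\abs{I}^{1/q}$, and $\tau:=\max I$ if there is none.
Then $H_{I}\in\calG_{\tau}$, and Lemma~\ref{lem:tail} with $h=\abs{I}$ yields
\[
\PP\bigl(\norm{\Delta_{I}}\geq\Lambda\abs{I}^{1/q}\bigr)\geq\tfrac34\PP(H_{I}),
\qquad
\PP\bigl(D_{I}>(\Lambda+8+8n)\abs{I}^{1/q}\bigr)\leq4^{-n}\PP(H_{I})
\]
for all $n\geq1$.
Hence $\E(D_{I}^{q}\one_{H_{I}})\leq C\abs{I}\PP(\norm{\Delta_{I}}\geq\Lambda\abs{I}^{1/q})$, and the second property follows from Proposition~\ref{prop:packing}.

Now fix a path and times $0\leq u_{0}<u_{1}<\dotsb\leq1$.
If $2^{-k-1}<u_{j}-u_{j-1}\leq2^{-k}$, then $[u_{j-1},u_{j}]$ is covered by at most two intervals in $\calD$ of length $2^{-k}$ that meet it.
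One of them, say $I_{j}$, satisfies $\norm{Y_{u_{j}}-Y_{u_{j-1}}}\leq3D_{I_{j}}$.
We have $\sum_{j}\abs{I_{j}}\leq2$, and each $I\in\calD$ equals $I_{j}$ for at most $6$ values of $j$.
Therefore,
\[
\sum_{j}\psi_{q}\bigl(\norm{Y_{u_{j}}-Y_{u_{j-1}}}/3\bigr) \leq R := 1+2C+6\sum_{I\in\calD}D_{I}^{q}\one_{H_{I}}.
\]
By \eqref{eq:psi}, this implies $V^{\psi_{q}}_{[0,1]}Y\leq3R^{1/q}$, and $\E R$ is bounded by \eqref{eq:H}.
\end{proof}

\begin{corollary}
\label{cor:probability}
There is a constant $C_{0}=C_{0}(\calX,q)$ such that, on every filtered probability space, $\E\norm{X}\leq1$ implies $\PP(V^{\psi_{q}}X>C_{0})\leq1/4$.
\end{corollary}
\begin{proof}
By monotone convergence, it suffices to treat $V^{\psi_{q}}_{[0,N]}X$ for finite $N$.
The condition $V^{\psi_{q}}_{[0,N]}X>C_{0}$ is open in $(X_{0},\dotsc,X_{N})$, and this tuple is an $L^{1}$ limit of martingales $(\E(X|\calF_{n}'))_{n\leq N}$ with finite $\sigma$-algebras $\calF_{n}'\subseteq\calF_{n}$.
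By Fatou's lemma, we may assume that $\calF_{N}$ is finite.
Inserting further $\sigma$-algebras can only increase the variation.
So we may also assume that $\calF_{0}$ is trivial and that each atom of $\calF_{n}$ splits into at most two atoms of $\calF_{n+1}$.

Suppose that an atom splits with conditional probabilities $\theta,1-\theta$ and new values $x',x''$.
We replace this step by the path $x''+W_{t}(x'-x'')$, where $W$ is a real Brownian motion that starts at $\theta$ and runs until it hits $\{0,1\}$.
Concatenating these paths, we obtain a bounded continuous martingale $M$ in a Brownian filtration, with values in a finite-dimensional subspace.
There are integrable stopping times $0=T_{0}\leq\dotsb\leq T_{N}$ such that $(M_{T_{n}})_{n}$ has the law of $(X_{n})_{n}$, and $M$ is constant after $T_{N}$.

Let $\tilde M$ be $M$ stopped when its norm reaches $16$.
By Doob's inequality, $\PP(\tilde M\neq M)\leq1/16$.
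Let $A^{0}$ be the continuous increasing process in the Doob--Meyer decomposition of the bounded continuous submartingale $\Phi(\tilde M)$, and put
\[
A_{t}:=A^{0}_{t}+\frac{t}{1+\E T_{N}},
\qquad
b:=16(2^{q-1}\delta^{-1}16^{q}+1).
\]
Then $\E A_{T_{N}}\leq b/16$, so $\PP(A_{T_{N}}>b)\leq1/16$.
The inverse function $A^{-1}$ is a continuous family of bounded stopping times.
By optional sampling, $Y_{t}:=b^{-1/q}\tilde M_{A^{-1}(bt)}$ is a continuous martingale and $\Phi(Y_{t})-t$ is a supermartingale in the time-changed filtration.
By \eqref{eq:Phi}, $Y$ is normalized.
With probability at least $7/8$, we have $V^{\psi_{q}}M\leq b^{1/q}V^{\psi_{q}}_{[0,1]}Y$.
By Proposition~\ref{prop:continuous}, the right-hand side exceeds a suitable $C_{0}$ with probability at most $1/8$.
\end{proof}

\section{Stopping times and a pathwise sparse bound}
\label{sec:stopping}
In this section, we iterate Corollary~\ref{cor:probability} to obtain a pathwise estimate.
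One sequence of stopping times serves for all $r$.

\begin{definition}
Let $\tau_{0}:=0$.
Given $\tau_{k}$, set
\[
\Omega_{k}:=\{\tau_{k}<\infty\},
\qquad
\E_{k}:=\E(\,\cdot\,|\calF_{\tau_{k}}),
\qquad
a_{k}:=\one_{\Omega_{k}}\E_{k}\norm{X},
\]
\[
\tau_{k+1} := \inf\bigl\{ n>\tau_{k} \bigm| \norm{X_{n}}>4a_{k} \text{ or } V^{\psi_{q}}_{[\tau_{k},n]}X>C_{0}a_{k} \bigr\}.
\]
\end{definition}

\begin{lemma}
\label{lem:sparse}
The disjoint sets $S_{k}:=\Omega_{k}\setminus\Omega_{k+1}$ satisfy $\E_{k}\one_{S_{k}}\geq\frac12\one_{\Omega_{k}}$.
\end{lemma}
\begin{proof}
On $\Omega_{k}\cap\{a_{k}=0\}$, the martingale vanishes from time $\tau_{k}$ on, so $\tau_{k+1}=\infty$.
Let $B\in\calF_{\tau_{k}}$ be a subset of $\{a_{k}>0\}$ of positive measure.
With respect to $\PP(\,\cdot\,|B)$, the function $X/a_{k}$ has $L^{1}$ norm $1$.
Corollary~\ref{cor:probability} and Doob's inequality, for the filtration $(\calF_{\tau_{k}+n})_{n}$, give $\PP(\Omega_{k+1}|B)\leq1/4+1/4$.
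\end{proof}

\begin{lemma}
\label{lem:comparison}
For every $r>2$ and every path, $V^{r}\leq4\sqrt{L_{r}}\,V^{\psi_{2}}$.
\end{lemma}
\begin{proof}
Let $\epsilon:=r-2$ and $x=e^{-t}\leq1$.
Since $4+t\leq(4+1/\epsilon)e^{\epsilon t}$, we have
\[
x^{r}/\psi_{2}(x) \leq e^{-\epsilon t}\log(4+t) \leq \log(4+1/\epsilon)+1 \leq 3L_{r}.
\]
If $\sum_{j}\psi_{2}(x_{j})\leq1$, then $x_{j}\leq2$ for all $j$, because $\psi_{2}(2)>1$.
Hence $\sum_{j}(x_{j}/2)^{r}\leq3L_{r}$, and $(\sum_{j}x_{j}^{r})^{1/r}\leq2\sqrt{3L_{r}}$.
\end{proof}

\begin{corollary}
\label{cor:pathwise}
For $2<r<\infty$ with $r\geq q$, we have the pathwise bound
\begin{equation}
\label{eq:pathwise}
\boxed{V^{r}X \leq C\sqrt{L_{r}}\,\Bigl(\sum_{k=0}^{\infty}a_{k}^{r}\Bigr)^{1/r}.}
\end{equation}
If $q=2$, then also $V^{\psi_{2}}X\leq C(\sum_{k}a_{k}^{2})^{1/2}$.
\end{corollary}
\begin{proof}
We treat both claims at once by allowing $r=q=2$.
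Put $B:=C_{0}$ if $r=2$ and $B:=4C_{0}\sqrt{L_{r}}$ if $r>2$.
On the block of times $[\tau_{k},\tau_{k+1})$, we have $\norm{X_{n}}\leq4a_{k}$, and the $\psi_{r}$-variation is at most $Ba_{k}$.
Here we use Lemma~\ref{lem:comparison} if $q=2<r$, and $V^{r}\leq V^{q}$ if $q>2$.

Let $\lambda:=(B+8)(\sum_{k}a_{k}^{r})^{1/r}$.
We may assume that $0<\lambda<\infty$.
Consider the sum $\sum_{j}\psi_{r}(\norm{X_{u_{j}}-X_{u_{j-1}}}/\lambda)$ for an increasing sequence $(u_{j})$.
By \eqref{eq:psi}, the increments within block $k$ contribute at most $(Ba_{k}/\lambda)^{r}$.
An increment from block $k$ to a later block $l$ has norm at most $4a_{k}+4a_{l}$.
Each block contains the start of at most one such increment and the end of at most one.
By Minkowski's inequality and \eqref{eq:psi}, these increments contribute at most $8^{r}\lambda^{-r}\sum_{k}a_{k}^{r}$.
The total is at most $(B^{r}+8^{r})/(B+8)^{r}\leq1$, so $V^{\psi_{r}}X\leq\lambda$.
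\end{proof}

\section{Proof of the sharp weighted L\'epingle inequality}
With an unspecified constant depending on $p$ and $r$, the next estimate follows from the sparse operator bounds of Gon\c{c}alves and Lorist \cite{GL26}; see \cite{CMP12} for the dyadic case and \cite{CJQW26} for square functions.
We need uniformity in $p$ and $r$, so we give a direct proof.

\begin{proposition}
\label{prop:weighted}
For $1<p<\infty$ and $2\leq r<\infty$, we have
\[
\norm[\Big]{\Bigl(\sum_{k}a_{k}^{r}\Bigr)^{1/r}}_{L^{p}(w)}
\leq 10p'p^{1/r}Q_{p}(w)^{\max(1/r,1/(p-1))}\norm{X}_{L^{p}(w)}.
\]
\end{proposition}
\begin{proof}
We may assume that $Q:=Q_{p}(w)<\infty$.
Let $\sigma:=w^{-1/(p-1)}$.
For $u\in\{w,\sigma\}$, write $u_{k}:=\E_{k}u$ and $\E_{k}^{u}g:=\E_{k}(gu)/u_{k}$.
We say that a sequence of $\calF_{\tau_{k}}$-measurable functions $\alpha_{k}\geq0$ is \emph{$u$-Carleson with constant $B$} if $\E_{j}\sum_{k\geq j}\one_{\Omega_{k}}\alpha_{k}\leq Bu_{j}$ for all $j$.
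In this case, we have the Carleson embedding (cf.\ \cite{TT13})
\begin{equation}
\label{eq:embedding}
\E\sum_{k}\one_{\Omega_{k}}\alpha_{k}(\E_{k}^{u}g)^{t} \leq B(t')^{t}\,\E(g^{t}u),
\qquad g\geq0,\ 1<t<\infty.
\end{equation}
Indeed, splitting according to the first $j$ with $\E_{j}^{u}g>\lambda$, we get
\[
\E\sum_{k}\one_{\Omega_{k}}\alpha_{k}\one_{\{\E_{k}^{u}g>\lambda\}} \leq B\,\E\bigl(u\one_{\{\sup_{k}\E_{k}^{u}g>\lambda\}}\bigr).
\]
Integrating against $t\lambda^{t-1}\,\mathrm{d}\lambda$ and using Doob's inequality for the measure $u\,\mathrm{d}\PP$, which is $\sigma$-finite on $\calF_{0}$, gives \eqref{eq:embedding}.

Lemma~\ref{lem:sparse} provides two kinds of $u$-Carleson sequences.
First, $\tilde u_{k}:=\E_{k}(u\one_{S_{k}})/\E_{k}\one_{S_{k}}$, defined on $\Omega_{k}$, has constant $2$.
Second, for every $\theta>0$, the sequence $(\E_{k}u^{-\theta})^{-1/\theta}$ has constant $8$.
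To see this, note that it is at most $(\E_{k}u^{1/2})^{2}$ by Jensen's inequality, and
\[
\E_{j}\sum_{k\geq j}\one_{\Omega_{k}}(\E_{k}u^{1/2})^{2}
\leq 2\E_{j}\sum_{k\geq j}\one_{S_{k}}(\E_{k}u^{1/2})^{2}
\leq 2\E_{j}\sup_{k\geq j}(\E_{k}u^{1/2})^{2}
\leq 8u_{j}.
\]
In particular, $w_{k}^{-1/(p-1)}$ is $\sigma$-Carleson and $\sigma_{k}^{1-p}$ is $w$-Carleson, both with constant $8$.

On $\Omega_{k}$, define
\[
\alpha_{k}:=\max\bigl(w_{k}^{-1/(p-1)},\min(\tilde\sigma_{k},\sigma_{k})\bigr),
\qquad
\beta_{k}:=\alpha_{k}^{1-p}.
\]
H\"older's inequality gives $\tilde\sigma_{k}^{1-p}\leq\tilde w_{k}$.
Hence $\alpha_{k}\leq w_{k}^{-1/(p-1)}+\tilde\sigma_{k}$ is $\sigma$-Carleson and $\beta_{k}\leq\tilde w_{k}+\sigma_{k}^{1-p}$ is $w$-Carleson, both with constant $10$.
Moreover, $1\leq w_{k}\sigma_{k}^{p-1}\leq Q$ implies $Q^{-1/(p-1)}\sigma_{k}\leq\alpha_{k}\leq\sigma_{k}$.

Let $\rho:=\min(p,r)$, $t:=p/\rho$, and $\gamma:=\max(1/\rho,1/(p-1))=\max(1/r,1/(p-1))$.
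Considering the two possible signs of $\rho+1-p$, we find
\[
\sigma_{k}^{\rho}w_{k} \leq Q\sigma_{k}^{\rho+1-p} \leq Q^{\gamma\rho}\alpha_{k}^{\rho+1-p} = Q^{\gamma\rho}\alpha_{k}^{1/t}\beta_{k}^{1-1/t}.
\]
Let $g:=\norm{X}/\sigma$, so that $a_{k}=\one_{\Omega_{k}}\sigma_{k}\E_{k}^{\sigma}g$ and $\norm{g}_{L^{p}(\sigma)}=\norm{X}_{L^{p}(w)}$.
Suppose that $t>1$, and let $h\geq0$ with $\norm{h}_{L^{t'}(w)}=1$.
By H\"older's inequality and \eqref{eq:embedding},
\begin{align*}
\E\sum_{k}a_{k}^{\rho}hw
&= \E\sum_{k}\one_{\Omega_{k}}\sigma_{k}^{\rho}w_{k}(\E_{k}^{\sigma}g)^{\rho}\,\E_{k}^{w}h\\
&\leq Q^{\gamma\rho}\Bigl(\E\sum_{k}\one_{\Omega_{k}}\alpha_{k}(\E_{k}^{\sigma}g)^{p}\Bigr)^{1/t}\Bigl(\E\sum_{k}\one_{\Omega_{k}}\beta_{k}(\E_{k}^{w}h)^{t'}\Bigr)^{1/t'}\\
&\leq 10t(p')^{\rho}Q^{\gamma\rho}\norm{X}_{L^{p}(w)}^{\rho}.
\end{align*}
If $t=1$, the same bound holds with $h=1$, and the factor involving $\beta_{k}$ is absent.
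Thus the $L^{p}(w)$ norm of $(\sum_{k}a_{k}^{\rho})^{1/\rho}$ is at most $(10t)^{1/\rho}p'Q^{\gamma}\norm{X}_{L^{p}(w)}$.
Since $1<\rho\leq r$ and $t^{1/\rho}\leq p^{1/r}$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L^{p}(w)$ norms in Corollary~\ref{cor:pathwise} and apply Proposition~\ref{prop:weighted}.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:sparse}, the sequence $(\tau_{k})$ is $\frac12$-sparse in the sense of \cite{GL26}.
Through Corollary~\ref{cor:pathwise}, the two-weight $A_{p}$--$A_{\infty}$ and weak type estimates proved there, including those at $p=1$, therefore also apply to $V^{r}$ and $V^{\psi_{2}}$.
\end{remark}

\section{Proof of the lower bound}
Our examples combine martingale versions of power weights with a Brownian path at every scale.
As in \cite{ZK20}, the logarithm comes from Qian's theorem \cite[Theorem 2.1]{Qia98}: if $W$ is a standard Brownian motion, then, with probability tending to $1$ as $n\to\infty$,
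\begin{equation}
\label{eq:qian}
\max_{0\leq u_{0}<u_{1}<\dotsb\leq n}\ \sum_{j}\abs{W_{u_{j}/n}-W_{u_{j-1}/n}}^{2} \geq \tfrac{1}{13}\log\log n,
\end{equation}
where the $u_{j}$ are integers.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $n:=\lceil e^{1/(r-2)}\rceil$ and $T:=\inf\{t \mid \abs{W_{t}}=2\}$.
Consider the $[0,1]$-valued martingale
\[
\pi_{j}:=\tfrac12+\tfrac14W_{\min(j/n,T)} \quad (0\leq j\leq n),
\qquad
\pi_{n+1}:=\tfrac12+\tfrac14W_{T}\in\{0,1\}.
\]
We claim that
\begin{equation}
\label{eq:nu}
\nu:=\E V^{r}\pi \geq c\sqrt{L_{r}}.
\end{equation}
Since $V^{r}\pi\geq1/2$, it suffices to consider $r$ close to $2$.
We have $\PP(T>1)\geq3/4$, so with probability at least $1/2$ both $T>1$ and \eqref{eq:qian} hold.
On this event, H\"older's inequality gives $V^{r}\pi\geq cn^{1/r-1/2}\sqrt{\log\log n}$.
By the choice of $n$, this implies \eqref{eq:nu}.
The symmetry $W\mapsto-W$ shows that $V^{r}\pi$ is independent of $\pi_{n+1}$.

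Let $\pi^{(0)},\pi^{(1)},\dotsc$ be independent copies of $\pi$.
For $0\leq j\leq n+1$, let $\calF_{k(n+1)+j}$ be generated by $\pi^{(0)},\dotsc,\pi^{(k-1)}$ and $\pi^{(k)}_{0},\dotsc,\pi^{(k)}_{j}$.
Let $N:=\min\{k \mid \pi^{(k)}_{n+1}=0\}$.
Then $\PP(N=k)=2^{-k-1}$, and $N$ is independent of $(V^{r}\pi^{(k)})_{k}$.
For $1\leq\abs{\theta}<2$, we have
\begin{equation}
\label{eq:example}
\E(\theta^{N}|\calF_{k(n+1)+j}) = \theta^{k}\Bigl(1-\pi^{(k)}_{j}+\frac{\theta}{2-\theta}\pi^{(k)}_{j}\Bigr)
\quad\text{on } \{N\geq k\},
\end{equation}
and this conditional expectation equals $\theta^{N}$ on $\{N<k\}$.
So $X:=\theta^{N}$ satisfies
\[
V^{r}X \geq \frac{2\abs{\theta-1}}{2-\theta}\Bigl(\sum_{k=0}^{N}\bigl(\abs{\theta}^{k}V^{r}\pi^{(k)}\bigr)^{r}\Bigr)^{1/r}.
\]
If $w$ is a function of $N$, then Jensen's inequality, conditionally on $N$, yields
\begin{equation}
\label{eq:example-norm}
\norm{V^{r}X}_{L^{p}(w)} \geq \nu\,\frac{2\abs{\theta-1}}{2-\theta}\,\norm[\Big]{\Bigl(\sum_{k=0}^{N}\abs{\theta}^{kr}\Bigr)^{1/r}}_{L^{p}(w)}.
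\end{equation}

For $R\geq1$, let $b:=2R/(R+1)$ and $u:=b^{N}$.
Since $b/(2-b)=R$, \eqref{eq:example} shows that $\E(u|\calF_{\tau})\leq Ru$ for every stopping time $\tau$.
It follows that $Q_{p}(u)\leq R$ and $Q_{p}(u^{1-p})\leq R^{p-1}$.

First, take $R=Q$, $w=u$, and $\theta=-1$.
Then $\abs{X}=1$ and $\E(w\one_{\{N\geq k\}})/\E w=(b/2)^{k}\geq e^{-k/Q}$.
With $k=\lfloor pQ\rfloor$, we get from \eqref{eq:example-norm} that
\begin{equation}
\label{eq:first}
\norm{V^{r}X}_{L^{p}(w)} \geq e^{-1}\nu\,(pQ)^{1/r}\norm{X}_{L^{p}(w)}.
\end{equation}
This proves the claim for $p\geq r+1$, where $p'\leq3/2$.

Now let $p<r+1$ and $R:=Q^{1/(p-1)}$.
Then $p^{1/r}\leq e$, so we need an example with $\norm{V^{r}X}_{L^{p}(w)}\geq c\nu p'R\norm{X}_{L^{p}(w)}$.
If $p'R<8$, then \eqref{eq:first} provides one.
Otherwise, take $w=u^{1-p}$ and $\theta=2-4/(p'R)\geq3/2$.
Then
\[
\theta/2 < 1-1/(p'R) \leq (1+1/R)^{-1/p'} = (b/2)^{1/p'}.
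\]
This means that $\theta^{p}b^{1-p}<2$, so $X\in L^{p}(w)$.
Keeping only the term $k=N$ in \eqref{eq:example-norm}, we obtain $\norm{V^{r}X}_{L^{p}(w)}\geq\frac14\nu p'R\norm{X}_{L^{p}(w)}$, as required.

Finally, given $p$ and $Q$, choose $r>2$ with $(pQ)^{1/2-1/r}\leq2$.
By Lemma~\ref{lem:comparison}, the example for this $r$ shows that \eqref{eq:taylor} is optimal up to an absolute factor.
\end{proof}

\end{document}
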